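# A Short Proof of the Equilibrium Existence Duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Equilibrium Existence Duality of Baldwin, Edhan, Jagadeesan, Klemperer, and Teytelboym reduces the existence of competitive equilibrium with indivisible goods and income effects to the case of transferable utility. This paper gives a short, self-contained proof under the original hypotheses. Setting prices equal to a large multiple of excess demand clears the convexified market approximately, and the finiteness of the sets of bundles makes the clearing exact. An equilibrium of a single Hicksian economy then supplies the allocation. The only outside result used is Kakutani's Fixed Point Theorem.

## 1. Introduction

This paper gives a short proof of the Equilibrium Existence Duality (Baldwin et al., 2020, Theorem 1; see also Baldwin et al., 2023). The theorem concerns exchange economies with indivisible goods and money. Holding each agent's utility level fixed produces a transferable utility economy, called a *Hicksian economy*. The theorem says that the original economy has an equilibrium at every endowment allocation exactly when every Hicksian economy has one. Existence results for quasilinear preferences therefore carry over to preferences with income effects.

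The hard direction is to construct an equilibrium of the original economy. Baldwin et al. (2020) search over utility levels, in the manner of Negishi (1960). They must therefore control how the whole set of Hicksian equilibria moves with those levels. They construct a box of utility profiles and a correspondence of equilibrium net expenditures, and bound its range on both sides. They obtain convex values from an interchangeability lemma for equilibria, and a closed graph from two applications of Farkas's Lemma. After applying Kakutani's theorem, they use a boundary argument to show that budgets balance. (References to their proof are to the 2020 text.)

The proof here works with ordinary demand, whose continuity properties are immediate. The obstacle on this route is that the model puts no evident bound on prices. Goods may be bads, the total endowment need not be interior, and an agent's wealth grows with the prices of what she owns.

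It turns out that no bound on prices is needed. Since agents can refuse to trade, the *value* of excess demand never exceeds a constant $M$. Kakutani's theorem gives a point $z$ in the convex hull of excess demand at the price vector $p=nz$. Hence
$$n\|z\|^2=p\cdot z\le M,$$
so $z$ is small when $n$ is large. There are only finitely many possible excess demand sets, so at some price vector the convex hull of excess demand contains zero. The hypothesis on Hicksian economies is then used once, at the utility levels that agents attain at these prices.

Several ingredients come from earlier work. The plan of clearing a convexified market and then recovering an indivisible allocation is that of Danilov, Koshevoy, and Murota (2001). They assume monotone preferences, nonnegative consumption, and a positive total endowment, and recover the allocation by discrete convexity. Nguyen and Vohra (2024) also convexify and round, under conditions that generalize substitutability. The recovery step below is the argument that a pseudo-equilibrium price of a transferable utility economy is an equilibrium price whenever an equilibrium exists (Milgrom and Strulovici, 2009, Theorem 18). The easy direction condenses the proof in Baldwin et al. (2020), which builds on Maskin and Roberts (2008). The substitution $p=nz$ is a form of the standard regularization of variational inequalities (Browder, 1966). The contribution here is to combine it with the bound $M$ and finiteness, which clears the convexified market with no additional assumption. All of the borrowed steps are proved below.

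Section 2 sets out the model. Section 3 states the theorem and explains the argument, and Section 4 concludes. Appendix A contains the proofs of the results in Section 3.

## 2. The Setting

The model is that of Baldwin et al. (2020), in lighter notation. The sets $J$ of agents and $I$ of indivisible goods are finite, and money is divisible and has price 1. Agent $j$ can consume the bundles of goods in a finite set $X^j\subseteq\mathbb Z^I$. The total endowment of goods is $y\in\mathbb Z^I$. An *allocation* is a profile $(x^j)_{j\in J}$ with $x^j\in X^j$ and $\sum_j x^j=y$.

### 2.1. Preferences and Marshallian Demand

Agent $j$ must hold more than $\underline m^j\ge-\infty$ units of money. Her utility function is
$$U^j:(\underline m^j,\infty)\times X^j\to(\underline u^j,\overline u^j),\qquad -\infty\le\underline u^j<\overline u^j\le\infty .$$
For each $x\in X^j$, the function $U^j(\cdot,x)$ is continuous and strictly increasing, with limits $\underline u^j$ and $\overline u^j$ at the two ends of its domain. A *utility level* for $j$ is an element of $(\underline u^j,\overline u^j)$.

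As a notational convention, put $U^j(m,x)=\underline u^j$ for real $m\le\underline m^j$. Then $U^j(\cdot,x)$ is a continuous, nondecreasing function from $\mathbb R$ to $[-\infty,\infty)$.

An *endowment allocation* $(m^j,w^j)_{j\in J}$ consists of money holdings $m^j>\underline m^j$ and an allocation $(w^j)_{j\in J}$. Given one, agent $j$'s *indirect utility* at a price vector $p\in\mathbb R^I$ is
$$v^j(p)=\max_{x\in X^j}U^j\big(m^j-p\cdot(x-w^j),\,x\big).$$
Her *Marshallian demand* $D^j_{\mathrm M}(p)$ is the nonempty set of maximizers. Taking $x=w^j$ shows that
$$v^j(p)\ge U^j(m^j,w^j)>\underline u^j. \tag{1}$$
Thus $v^j(p)$ is a utility level, and no maximizer leaves the agent with an infeasible amount of money. The convention therefore does not alter demand.

### 2.2. Hicksian Demand and the Hicksian Economies

For $x\in X^j$ and a utility level $u$, let $S^j(x;u)$ be the unique amount of money $m$ with $U^j(m,x)=u$. It exceeds $\underline m^j$ and is strictly increasing in $u$. *Hicksian demand* is
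$$D^j_{\mathrm H}(p;u)=\operatorname*{arg\,min}_{x\in X^j}\ \{S^j(x;u)+p\cdot x\}.$$
This is the demand of a quasilinear agent with valuation $-S^j(\cdot\,;u)$. The *Hicksian economy* for a profile $(u^j)_{j\in J}$ of utility levels has total endowment $y$ and quasilinear agents with valuations $-S^j(\cdot\,;u^j)$.

The two kinds of demand are linked in the textbook way.

**Lemma 1.** *Fix an endowment allocation. For all $j$, $p$, and $x\in X^j$,*
$$S^j\big(x;v^j(p)\big)+p\cdot(x-w^j)\ \ge\ m^j, \tag{2}$$
*with equality if and only if $x\in D^j_{\mathrm M}(p)$. Consequently, $D^j_{\mathrm M}(p)=D^j_{\mathrm H}(p;v^j(p))$.*

*Proof.* By definition, $U^j(m^j-p\cdot(x-w^j),x)\le v^j(p)$, with equality exactly when $x\in D^j_{\mathrm M}(p)$. The nondecreasing function $U^j(\cdot,x)$ takes the value $v^j(p)$ at $S^j(x;v^j(p))$ and nowhere else. This gives (2) and its equality case. Since $D^j_{\mathrm M}(p)$ is nonempty, it is the set of minimizers of the left side of (2). ∎

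## 3. The Equilibrium Existence Duality

**Definition 1.** A *competitive equilibrium* for an endowment allocation is a price vector $p$ and an allocation $(x^j)_{j\in J}$ with $x^j\in D^j_{\mathrm M}(p)$ for all $j$. In the Hicksian economy for $(u^j)_{j\in J}$, the requirement is instead that $x^j\in D^j_{\mathrm H}(p;u^j)$ for all $j$.

**Theorem 1** (Equilibrium Existence Duality; Baldwin et al., 2020). *Assume that there is at least one allocation. Every endowment allocation has a competitive equilibrium if and only if every Hicksian economy has a competitive equilibrium.*

For the "only if" direction, one endows the agents with the cheapest way of reaching the given utility levels. Trade cannot then raise anyone's utility, so an equilibrium for these endowments is also an equilibrium of the Hicksian economy.

For the "if" direction, fix an endowment allocation and write
$$Z(p)=\Big\{\sum_{j}d^j-y\ \Big|\ d^j\in D^j_{\mathrm M}(p)\text{ for all }j\Big\}$$
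for the set of excess demands. In the terminology of Milgrom and Strulovici (2009), $p$ is a *pseudo-equilibrium price vector* if $0$ lies in the convex hull $\operatorname{Conv}Z(p)$. The "if" direction follows at once from two statements.

**Proposition 1.** *Every endowment allocation has a pseudo-equilibrium price vector.*

**Proposition 2.** *Let $p$ be a pseudo-equilibrium price vector for an endowment allocation. If $(q,(x^j)_{j\in J})$ is a competitive equilibrium of the Hicksian economy for $(v^j(p))_{j\in J}$, then $(p,(x^j)_{j\in J})$ is a competitive equilibrium for that endowment allocation.*

The proof of Proposition 1 has an economic reading. Add an outside dealer who supplies any vector $z\in\mathbb R^I$ of goods at cost $n\|z\|^2/2$, and who therefore supplies $z$ at prices $nz$. The agents will pay the dealer at most a fixed sum, so her trade vanishes as $n$ grows.

The proof also recovers the link with the Second Welfare Theorem in Lemma 2 of Baldwin et al. (2020). Call an endowment allocation *Pareto-efficient* if no endowment allocation with the same total money makes every agent weakly better off and some agent strictly better off.

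**Corollary 1.** *The two conditions in Theorem 1 are equivalent to a third: for each Pareto-efficient endowment allocation $(m^j,w^j)_{j\in J}$, there is a price vector $p$ with $w^j\in D^j_{\mathrm M}(p)$ for all $j$.*

## 4. Conclusion

The proof separates the two tasks in the hard direction of the Equilibrium Existence Duality. The convexified market always clears, whatever the income effects, and it determines prices and utility levels. One Hicksian economy then determines an indivisible allocation, so the variation of Hicksian equilibria with utility levels never has to be studied.

It seems unlikely that the fixed point argument can also be removed. Theorem 1 yields existence in housing markets with income effects, where computing an equilibrium is PPAD-complete (Lock, Qiu, and Teytelboym, 2024) although the Hicksian economies are assignment problems.

## Appendix A. Proofs of Theorem 1 and Corollary 1

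### A.1. Proof of the "Only If" Direction of Theorem 1

Fix utility levels $(u^j)_{j\in J}$. Among the finitely many allocations, let $(w^j)_{j\in J}$ minimize $\sum_j S^j(w^j;u^j)$, and put $m^j=S^j(w^j;u^j)$. Let $(p,(x^j)_{j\in J})$ be a competitive equilibrium for this endowment allocation. Summing the equality case of (2) over agents, and then using the choice of $(w^j)_{j\in J}$, gives
$$\sum_j S^j\big(x^j;v^j(p)\big)=\sum_j m^j\le\sum_j S^j(x^j;u^j).$$
By (1), $v^j(p)\ge u^j$ for all $j$. As each $S^j(x^j;\cdot)$ is strictly increasing, it follows that $v^j(p)=u^j$ for all $j$. Lemma 1 now gives $x^j\in D^j_{\mathrm H}(p;u^j)$ for all $j$. ∎

### A.2. Proof of the "If" Direction of Theorem 1

It suffices to prove Propositions 1 and 2.

**Fact 1** (Kakutani, 1941). *Let $K$ be a nonempty, compact, convex subset of a Euclidean space. If $\Phi:K\rightrightarrows K$ has a closed graph and nonempty, convex values, then $z\in\Phi(z)$ for some $z\in K$.*

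*Proof of Proposition 1.* If $d\in D^j_{\mathrm M}(p)$, then Lemma 1 and (1) give
$$p\cdot(d-w^j)=m^j-S^j\big(d;v^j(p)\big)\le m^j-\min_{x\in X^j}S^j\big(x;U^j(m^j,w^j)\big).$$
The right side does not depend on $p$. Let $M$ be its sum over $j$. Summing over agents and taking convex combinations yields
$$p\cdot z\le M\qquad\text{for all }p\in\mathbb R^I\text{ and }z\in\operatorname{Conv}Z(p). \tag{3}$$

Each $Z(p)$ is a nonempty subset of the finite set $F=\big(\sum_jX^j\big)-y$. By continuity of utility, a bundle that is not demanded at $p$ is not demanded near $p$. So $Z(p')\subseteq Z(p)$ for all $p'$ near $p$, and hence $p\mapsto\operatorname{Conv}Z(p)$ has a closed graph.

For each integer $n\ge1$, apply Fact 1 to the correspondence $z\mapsto\operatorname{Conv}Z(nz)$ on $\operatorname{Conv}F$. This gives a point
$$z_n\in\operatorname{Conv}Z(nz_n).$$
By (3), $n\|z_n\|^2\le M$, so $z_n\to0$. As $F$ has finitely many subsets, there is a price vector $p$ with $Z(nz_n)=Z(p)$ for infinitely many $n$. The closed set $\operatorname{Conv}Z(p)$ contains $z_n$ for all of these $n$, and so it contains $0$. ∎

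*Proof of Proposition 2.* Since $0\in\operatorname{Conv}Z(p)$, some $z\in Z(p)$ satisfies $(q-p)\cdot z\le0$. As $\sum_jx^j=y$, we can write $z=\sum_j(d^j-x^j)$ with $d^j\in D^j_{\mathrm M}(p)$.

Let $c^j(x)=S^j(x;v^j(p))+p\cdot x$. By Lemma 1, the set of minimizers of $c^j$ on $X^j$ is $D^j_{\mathrm M}(p)$. By hypothesis, $x^j$ minimizes $c^j(x)+(q-p)\cdot x$. Therefore
$$0\le c^j(x^j)-c^j(d^j)\le(q-p)\cdot(d^j-x^j)\qquad\text{for all }j.$$
The right sides sum to $(q-p)\cdot z\le0$. So $c^j(x^j)=c^j(d^j)$, and hence $x^j\in D^j_{\mathrm M}(p)$, for all $j$. ∎

This completes the proof of Theorem 1.

### A.3. Proof of Corollary 1

Suppose that every endowment allocation has a competitive equilibrium, and let $p$ be an equilibrium price vector for a Pareto-efficient one. Equilibrium trade preserves total money and, by (1), hurts no agent. Efficiency then forces $v^j(p)=U^j(m^j,w^j)$, so $w^j\in D^j_{\mathrm M}(p)$ for all $j$.

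Conversely, suppose that the third condition holds. The endowment allocation constructed in Section A.1 is Pareto-efficient, because a Pareto improvement with goods $(x^j)_{j\in J}$ would need total money strictly above $\sum_jS^j(x^j;u^j)\ge\sum_jm^j$. It therefore has a competitive equilibrium with no trade. Section A.1 needs an equilibrium only for that endowment allocation, so every Hicksian economy has a competitive equilibrium. ∎
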